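\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\title{Diameter bounds for array and tensor scaling at every precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franks and Reichenbach constructed $n\times n\times n$ instances of array scaling and tensor scaling whose $\eps$-approximate minimizers lie at distance $\Omega(2^{n/3}\log(1/\eps))$ from the origin, provided $\eps\le\exp(-Cn^2\log n)$. We remove the restriction on $\eps$ and raise the exponential factor to $2^{1.398n}$. We also prove an upper bound with exponential factor $2^{1.477n}$, down from $2^{6n}$ for arrays and $n^{O(n)}$ for tensors. The worst-case diameters for arrays and for tensors, the inverse margin and the inverse gap are shown to agree up to a factor $O(n)$, apart from the term $\log(1/\eps)$. Finally, we give semistable tensors for which no scaling within distance $2^{1.398n}$ brings the moment map below the gap. Trust region methods therefore need exponentially many steps to reach the standard certificate for the null cone problem.
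\end{abstract}

\section{Introduction}

Array scaling and tensor scaling ask for the infimum of a convex, respectively geodesically convex, function on an unbounded space. Gradient descent and trust region methods move a limited distance in each step. Their running time is therefore bounded below in terms of the \emph{diameter}, the distance from the starting point to the nearest approximate minimizer. Franks and Reichenbach \cite{FR} proved that the diameter can be exponential for arrays and tensors of order three, when the permitted error is extremely small. They asked for a version with larger error, for a version that applies to the null cone problem, and for the correct constant in the exponent. Our results are as follows.

\begin{enumerate}
\item[i)] The diameter is exponential at every precision, including constant precision.
\item[ii)] It can take exponential distance to certify, by a small moment map, that a tensor is outside the null cone.
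\item[iii)] The worst-case growth rate is the same for arrays and tensors, and its base lies between
\begin{align*}
\beta_0&:=\exp\Big(\frac{3}{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log|1+\mathrm e^{is}+\mathrm e^{it}|\,ds\,dt\Big)=2.6358\ldots=2^{1.398\ldots},\\
\beta_1&:=3\,(26/27)^2=2.7818\ldots=2^{1.476\ldots}.
\end{align*}
\end{enumerate}
We do not determine the exact base, and we do not prove that the growth rate converges.

\subsection{The commutative setting: array scaling}

We view $e\in[n]^3$ as an \emph{edge} with one vertex in each of three \emph{colour classes} of size $n$. Let $\mathbf 1_e\in\RR^{3n}$ be its indicator vector and $\omega_e:=\mathbf 1_e-\frac1n\mathbf 1$ its weight. For a nonnegative array $p$ with unit sum, put
\[
f_p(x):=\sum_e p_e\exp(\omega_e\cdot x),\qquad \capa(p):=\inf f_p,\qquad
D_p(\eps):=\inf\{\|x\|: f_p(x)\le\capa(p)+\eps\}.
\]
Unmarked norms are Euclidean. Since $f_p(0)=1$, the diameter $D_p(\eps)$ is nonzero only for $\eps<1-\capa(p)$. The \emph{margin} $\gamma_n$ is the least positive distance from $0$ to the convex hull of a set of weights.

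\paragraph{Known bounds.}
By \cite[Theorem~1.1]{FR} there are arrays of capacity $1/2$ with $D_p(\eps)=\Omega(2^{n/3}\log(1/\eps))$ for $\eps\le\exp(-Cn^2\log n)$. The same paper proves $\gamma_n\le2^{-n+1}$, and records the upper bound $O(n^{3/2}2^{6n}\log(1/\eps))$ on the diameter as a consequence of \cite{SV}. We know of no later improvement of these bounds for order three.

\paragraph{Main theorems.}

\begin{thm}[Diameter lower bound]\label{thm:main}
Let $1<b<\beta_0$. For all large $n$ there is an array $p\in(\RR^n_{\ge0})^{\otimes3}$ with unit sum, with $O(n)$ nonzero entries of bit complexity $O(n)$, and with $|\capa(p)-\frac12|\le2^{-n}$, such that
\[
D_p(\eps)\ \ge\ b^n\log\frac{1-\capa(p)}{\eps}\qquad\text{for all }0<\eps<1-\capa(p).
\]
\end{thm}

\begin{thm}[Diameter upper bound and margin]\label{thm:upper}
Let $n\ge2$.
\begin{itemize}
\item[(a)] Every array $p$ with unit sum satisfies $D_p(\eps)\le\gamma_n^{-1}\log\frac{1-\capa(p)}{\eps}$ for $0<\eps<1-\capa(p)$. Some array of capacity zero attains equality for all such $\eps$.
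\item[(b)] $\beta_0^{\,n-o(n)}\le\gamma_n^{-1}\le\sqrt3\,n^{3/2}\beta_1^{\,n}$.
\end{itemize}
\end{thm}

\paragraph{Implications and relation to the literature.}
Theorem~\ref{thm:main} confirms the expectation in \cite{FR} that the restriction on $\eps$ is not essential. Already for $\eps=1/4$, a method with polynomial step length needs $\beta_0^{n-o(n)}$ steps. The two theorems depend on $\eps$ in the same way, and together they narrow the constant in the exponent from the interval $[1/3,6]$ to $[1.398,1.477]$. The inequality in Theorem~\ref{thm:upper}(a) is a form of the diameter bound in \cite[Proposition~5.6]{BFG}; we include a short proof to obtain the exact constant.

The upper bound in (b) comes from a new estimate for determinants, Proposition~\ref{prp:det}, with growth rate $\beta_1^{1/3}<1.407$ per row. Such determinants have been studied as orders of groups attached to latin bitrades. For those arising from spherical triangulations, McCourt \cite{McC} improved the bound $\mathrm e^{1/\mathrm e}$ of Dr\'apal and Kepka to $6^{1/5}\approx1.431$. Our estimate is smaller and needs no planarity. McCourt also states the lower bound $(27/2)^{1/8}\approx1.384$ for that rate, slightly above $\beta_0^{1/3}\approx1.381$. A large determinant does not by itself give a diameter bound, and we do not use his family.

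\paragraph{Proof techniques.}
As in \cite{FR}, and before that in \cite{SV} building on \cite{AV}, the lower bound comes from a weight that is exponentially close to the span of some others. We obtain it from the circulant equations $s_i+s_{i+1}+s_{i+k}=0$. Their determinant grows like a Mahler measure, a familiar fact from the counting of periodic points \cite{LSW}. We convert the whole determinant into ill-conditioning by altering a small fraction of the equations. The alterations are cheap because they share a table of small multiples, as in Brauer's addition chains \cite{Bra}.

For the upper bound we interpret a determinant as a number of intersection points in a product of projective spaces. This bounds it by a count of integer vectors of the kind studied by Postnikov \cite{Pos} and K\'alm\'an \cite{Kal}, which we estimate by comparison with independent random deletions.

\subsection{The noncommutative setting: tensor scaling}

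The group $G=\operatorname{SL}(n,\CC)^3$ acts on $(\CC^n)^{\otimes3}$. We measure the distance of $g\in G$ from the identity by $|g|:=\|\log(g^\dagger g)\|_F$, which is twice the radius used for $G$ in \cite{FR}. Put $\capa(v):=\inf_g\|g\cdot v\|^2$ and
\[
D_v(\eps):=\inf\{|g|:\|g\cdot v\|^2\le\capa(v)+\eps\}.
\]
The \emph{moment map} $\mu(v)$ is the triple of quantum marginals of $v/\|v\|$, each shifted by $-I/n$. The \emph{gap} $\gamma_n^G$ is the minimum of $\|\mu(v)\|_F$ over nonzero $v$ of capacity zero, that is, over the null cone.

\begin{thm}[Noncommutative diameter and gap]\label{thm:nc}
Let $n\ge2$.
\begin{itemize}
\item[(a)] The array in Theorem~\ref{thm:main} can be chosen of the form $p_e=v_e^2/\|v\|^2$, where $v$ is a tensor with integer entries of $O(n)$ bits, and $v/\|v\|$ has the same capacity and the same diameter as $p$ for every $\eps$.
\item[(b)] Every unit tensor $v$ satisfies $D_v(\eps)\le\gamma_n^{-1}\log\frac{1-\capa(v)}{\eps}$ for $0<\eps<1-\capa(v)$. Some unit tensor satisfies $D_v(\eps)\ge(\gamma_n^G)^{-1}\log(1/\eps)$ for all $\eps\in(0,1)$.
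\item[(c)] $\gamma_n\le\gamma_n^G\le\sqrt3\,n\,\gamma_n$.
\end{itemize}
\end{thm}

\begin{thm}[Distance to a certificate]\label{thm:cert}
Let $1<b<\beta_0$. There is a constant $C$ such that for all large $n$ and all $\delta\in[b^{-n},n^{-C}]$ there is a nonzero tensor $v$, with $O(n)$ nonzero integer entries of $O(n)$ bits and with $\capa(v)\ge\|v\|^2/3$, for which
\[
\|\mu(g\cdot v)\|_F>\delta\qquad\text{whenever }|g|\le n^{-C}/\delta .
\]
Moreover, there is such a tensor with $\|\mu(g\cdot v)\|_F>\gamma_n^G$ whenever $|g|\le b^n$.
\end{thm}

\paragraph{Implications and relation to the literature.}
The tensor in \cite[Theorem~1.4]{FR} depends on $\eps$, and $\eps$ is restricted as before. In Theorem~\ref{thm:nc}(a) one tensor serves for all $\eps$. The first inequality in (c) is known \cite[Proposition~4.6]{FR}. The second shows that every upper bound on the margin transfers to the gap, without the freeness assumption used in \cite{FR}.

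Scaling algorithms certify $\capa(v)>0$ by finding $g$ with $\|\mu(g\cdot v)\|_F<\gamma_n^G$. By Theorem~\ref{thm:cert}, this takes $\beta_0^{n-o(n)}$ steps of polynomial length, which is the barrier asked for in \cite[Section~1.2]{FR}. The radius $n^{-C}/\delta$ is optimal up to the polynomial factor. Indeed, $\log\|g\cdot v\|^2$ decreases at rate $\|\mu(g\cdot v)\|_F$ along its unit speed gradient flow, so accuracy $\delta$ is reached within distance $\delta^{-1}\log3$. Large diameter is also an obstacle for interior point methods on manifolds \cite{CNW}.

\subsection{Organization of the paper}

Section~\ref{sec:margin} proves the upper bounds on the diameter and on the inverse margin. Section~\ref{sec:diam} contains the construction behind the lower bounds. Section~\ref{sec:nc} treats tensors. A numerical inequality is proved in the appendix.

\section{The geometry of array scaling}\label{sec:margin}

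\subsection{The margin determines the worst-case diameter}

\begin{lem}\label{lem:flow}
For every array $p$ with unit sum and every $t\ge0$,
\[
\min_{\|x\|\le t}f_p(x)\le\capa(p)+(1-\capa(p))\exp(-\gamma_nt).
\]
\end{lem}

\begin{proof}
Fix $x$ and let $p'_e=p_e\exp(\omega_e\cdot x)$. Write $p'=a+r$ with $a,r\ge0$ and $\sum a_e\omega_e=0$, choosing $\|a\|_1$ maximal. By maximality, $0\notin\conv\{\omega_e:r_e>0\}$. Jensen's inequality gives $\capa(p)=\capa(p')\ge\|a\|_1$. Hence
\[
\|\nabla f_p(x)\|=\Big\|\sum r_e\omega_e\Big\|\ge\gamma_n\|r\|_1\ge\gamma_n\big(f_p(x)-\capa(p)\big).
\]
The function $\phi(t)=\min_{\|x\|\le t}f_p(x)-\capa(p)$ is continuous. A step of length $s$ against the gradient, starting at a minimizer, shows $\phi(t+s)\le(1-\gamma_ns)\phi(t)+o(s)$. So $\exp(\gamma_nt)\phi(t)$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
The inequality is Lemma~\ref{lem:flow}. For equality, take a set of weights attaining the margin and a probability vector $p$ on it with $\|\sum p_e\omega_e\|=\gamma_n$. Then $\capa(p)=0$, and $f_p(x)\ge\exp(-\gamma_n\|x\|)$ by Jensen's inequality.
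\end{proof}

\subsection{Determinants of tripartite matrices}

Call a $0/1$ matrix \emph{tripartite} if its columns can be split into classes $X,Y,Z$ so that each row has at most one $1$ in each class.

\begin{prp}\label{prp:det}
Every $t\times t$ tripartite matrix $A$ satisfies $|\det A|\le\beta_1^{\,t/3}$.
\end{prp}

We may assume that $A$ is nonsingular. Adjoin symbols $x_0,y_0,z_0$ to the three classes, obtaining $X^+,Y^+,Z^+$. Write each row as a triple $e=(x(e),y(e),z(e))$, using the new symbol in any class where the row has no $1$. Add one more row $(x_0,y_0,z_0)$. For $x\in X^+$, let $E_x$ be the set of rows containing $x$. Put $d_x=|E_x|$ and $u_e=1/d_{x(e)}$.

\begin{lem}\label{lem:bezout}
$\displaystyle|\det A|\le\prod_{x\in X^+}d_x\ \prod_{w\in Y\cup Z}\Big(1-\prod_{e\ni w}u_e\Big).$
\end{lem}

\begin{proof}
\emph{An intersection problem.} The variety $\PP=\prod_{x\in X^+}\PP(\CC^{E_x})$ has dimension $t-|X|=|Y|+|Z|$. Let $\TT\subseteq\PP$ be the torus on which all coordinates are nonzero. Consider the homomorphism
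\[
(\CC^*)^Y\to\TT,\qquad a\mapsto\big([a_{y(e)}]_{e\in E_x}\big)_{x\in X^+},\qquad\text{where }a_{y_0}:=1.
\]
The bipartite graph on $X^+\cup Y^+$ with edges $x(e)y(e)$ is connected, since a component avoiding $x_0y_0$ would give a $\pm1$ kernel vector of $A$. An element of the kernel of the homomorphism is constant on the neighbours of each $x$, so the homomorphism is injective. Its image is closed in $\TT$. Let $V_Y$ be the closure of the image in $\PP$, and define $V_Z$ in the same way.

The points of $V_Y\cap V_Z\cap\TT$ correspond to the solutions, in nonzero complex numbers, of the equations $a_{y(e)}=c_{x(e)}b_{z(e)}$ with $a_{y_0}=b_{z_0}=c_{x_0}=1$. Up to signs of columns, the exponent matrix of this binomial system is $A$. So there are exactly $|\det A|$ such points, and they are isolated in $V_Y\cap V_Z$.

On a smooth projective variety with globally generated tangent bundle, two subvarieties of complementary dimension have at most as many isolated common points as their intersection number \cite[Theorem~12.2]{Ful}. Therefore
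\begin{equation}\label{eq:multideg}
|\det A|\le\sum_m\deg_m(V_Y)\,\deg_{d-1-m}(V_Z).
\end{equation}
The sum is over integer vectors with $0\le m_x\le d_x-1$ and $\sum m_x=|Y|$. Here $\deg_m$ counts the points of intersection with a product of general linear subspaces of codimensions $m_x$.

The finitely many points counted by $\deg_m(V_Y)$ lie in $\TT$, because the boundary of $V_Y$ has smaller dimension. They are the solutions in $(\CC^*)^Y$ of $|Y|$ affine linear equations in $a$. Of these equations, $m_x$ involve only variables $a_{y(e)}$ with $e\in E_x$. Thus $\deg_m(V_Y)\le1$, and in case of equality the coefficient matrix is nonsingular. A nonzero term of its determinant then matches the variables to the equations.

It follows that each term of \eqref{eq:multideg} is at most $1$. It vanishes unless one can choose a row $e_w\ni w$ for every $w\in Y\cup Z$ so that the following holds at every $x\in X^+$:
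\begin{itemize}
\item[(I)] $e_w\in E_x$ for at most $m_x$ columns $w\in Y$ and at most $d_x-1-m_x$ columns $w\in Z$.
\end{itemize}
Let the $m_x$ be independent and uniform in $\{0,\dots,d_x-1\}$. Then $|\det A|$ is at most $\prod d_x$ times the probability that such a choice exists.

\emph{Comparison with independent deletions.} Delete each pair $(w,e)$ with $w\in Y\cup Z$ and $e\ni w$ independently with probability $u_e$. Consider the alternative condition
\begin{itemize}
\item[(II)] no pair $(w,e_w)$ with $e_w\in E_x$ is deleted.
\end{itemize}
We replace (I) by (II) at one $x$ after another, and claim that the probability that a valid choice exists never decreases.

Fix the random data at all $x'\ne x$. The choices for $Y$ and for $Z$ are then constrained separately. If either is impossible because of the $x'\neq x$, both probabilities are zero. Otherwise let $i$ be the least number of $w\in Y$ with $e_w\in E_x$, among choices valid at all $x'\ne x$. Define $j$ likewise for $Z$. Under (I) a valid choice exists exactly when $i\le m_x\le d_x-1-j$, which has probability $\max\{0,1-(i+j)/d_x\}$. Under (II) it suffices that $i+j$ specified pairs survive. By the union bound this has probability at least $1-(i+j)/d_x$, which proves the claim.

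Once (II) is imposed everywhere, a valid choice exists exactly when each $w$ retains one of its pairs. These events are independent and have probabilities $1-\prod_{e\ni w}u_e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:det}]
Let $X$ be the smallest class, so that $|Y|+|Z|\ge2t/3$. Put $\eta(u)=-u\log u$, $\alpha=\frac13\log\beta_1$ and $\sigma=0.105$. We have $\sum_x\log d_x=\sum_e\eta(u_e)$, and each of the $t+1$ rows contains two elements of $Y^+\cup Z^+$. By Lemma~\ref{lem:bezout},
\[
2\log|\det A|\le\sum_{w\in Y^+\cup Z^+}\ \sum_{e\ni w}\eta(u_e)+2\sum_{w\in Y\cup Z}\log\Big(1-\prod_{e\ni w}u_e\Big).
\]
By Lemma~\ref{lem:num}, a column $w\in Y\cup Z$ lying in $k$ rows contributes at most $k(\alpha+\sigma)-3\sigma$. Each of $y_0,z_0$ contributes at most $\alpha+\sigma$ per row containing it, since $\eta\le1/\mathrm e<\alpha+\sigma$. Hence
\[
2\log|\det A|\le2(t+1)(\alpha+\sigma)-2\sigma t=2\alpha t+2(\alpha+\sigma).
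\]
Applying this to block diagonal matrices with many copies of $A$ removes the additive constant.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:upper}(b)]
Let $S$ be a set of edges with $0\notin\conv\{\omega_e:e\in S\}$. Take $x$ with $\omega_e\cdot x>0$ on $S$. After adding a multiple of $\mathbf 1$ and rescaling, $x$ lies in the polyhedron
\[
\{x:\ \mathbf 1\cdot x=-1,\ \ \mathbf 1_e\cdot x\ge0\text{ for }e\in S\}.
\]
This polyhedron therefore has a basic feasible point. By Cramer's rule, each nonzero coordinate of that point is a minor of the matrix with rows $\mathbf 1_e$, divided by a nonzero integer. So $\|x\|_\infty\le\beta_1^n$ by Proposition~\ref{prp:det}. Since $\omega_e\cdot x\ge1/n$ on $S$, the convex hull has distance at least $1/(n\sqrt{3n}\,\beta_1^n)$ from $0$.
\end{proof}

\section{Diameter lower bounds in the commutative case}\label{sec:diam}

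\subsection{Proof outline}

We look for a set of edges $E$ that supports an array with uniform marginals, together with an edge $e_*$ whose weight is very close to the span of the weights of $E$. Moving mass onto $e_*$ along this near-dependency hardly changes the marginals, so $f_p$ stays almost flat on a huge ball. We move mass until some edge of $E$ is nearly empty. This lowers the capacity to $1/2$, and so the flat region lies a constant above the infimum.

The following definition quantifies the near-dependency.

\begin{dfn}
A \emph{system} consists of linear forms $\ell_1,\dots,\ell_r$, called \emph{equations}, and a linear form $\ell_*$, called the \emph{output}. The values of the equations are called \emph{residuals}. The system has \emph{gain $W$ with loss $P$} if:
\begin{itemize}
\item[(G1)] for every $h=(h_1,\dots,h_r,h_*)$ there is an $x$ with $\ell_i(x)=h_i$ for all $i$, including $i=*$, and $\|x\|_\infty\le PW\|h\|_\infty$;
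\item[(G2)] every $x$ satisfies $|\ell_*(x)|\le P\big(\|x\|_\infty/W+\max_{i\le r}|\ell_i(x)|\big)$.
\end{itemize}
\end{dfn}

Write $x(e):=\mathbf 1_e\cdot x$. A set of edges is \emph{free} if any two of them share at most one vertex.

\begin{prp}\label{prp:constr}
Let $1<b<\beta_0$. There is a constant $C$ such that for all large $n$ and all $W\in[1,b^n]$ there is a free set $E\sqcup\{e_*\}\subseteq[n]^3$ with these properties.
\begin{itemize}
\item[(a)] There are numbers $q_e\in\{\frac14,\frac12,1\}$, for $e\in E$, that sum to $1$ at every vertex.
\item[(b)] The system with equations $x(e)$, for $e\in E$, and output $x(e_*)$ has gain $W$ with loss $n^C$.
\end{itemize}
\end{prp}

Note that (a) implies $|E|\le4n$. We first deduce the lower bounds from this proposition.

\subsection{The array}

\begin{lem}\label{lem:array}
Let $1<b<\beta_0$. There is a polynomial $Q=Q(n)\geq1$ such that, for all large $n$ and all $W\in[1,b^n]$, we have $\gamma_n\le Q/W$ and the following holds. There is a tensor $v$ with free support of size $O(n)$ and integer entries of $O(n)$ bits, such that $p_e:=v_e^2/\|v\|^2$ and $\kappa:=\capa(p)$ satisfy $|\kappa-\frac12|\le2^{-n}$ and
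\begin{itemize}
\item[(i)] $f_p(x)-\kappa\ge(1-\kappa)\exp(-Q\|x\|/W)$ for all $x$;
\item[(ii)] $f_p(x)\le0.6$ for some $x$ with $\|x\|\le QW$.
\end{itemize}
\end{lem}

\begin{proof}
Take $E,e_*,q$ from Proposition~\ref{prp:constr}, let $P=n^C$, and abbreviate the index $e_*$ to $*$. The probability vector $\pi=q/n$, with $\pi_*=0$, satisfies $\sum\pi_e\omega_e=0$ and $\pi_e\ge1/(4n)$ on $E$. Applying (G2) to $x$ minus its mean gives
\begin{equation}\label{eq:G2}
|\omega_*\cdot x|\le P\|x\|/W+P\max_{e\in E}|\omega_e\cdot x|.
\end{equation}

\emph{A formula for the capacity.} Let $p$ be positive on $E\cup\{e_*\}$ and zero elsewhere. Put $\kappa(p)=\prod_{e\in E}(p_e/\pi_e)^{\pi_e}$. The weighted AM--GM inequality gives
\begin{equation}\label{eq:amgm}
f_p(x)\ge\kappa(p)+p_*\exp(\omega_*\cdot x).
\end{equation}
By (G1), for any $t$ we can solve
\begin{equation}\label{eq:solve}
x(e)=\log(\kappa(p)\pi_e/p_e)\quad(e\in E),\qquad x(e_*)=-t.
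\end{equation}
A solution has $\mathbf 1\cdot x=\sum_Eq_ex(e)=0$, and so $f_p(x)=\kappa(p)+p_*\exp(-t)$. Thus $\capa(p)=\kappa(p)$.

\emph{Moving mass.} By \eqref{eq:G2} and separation, $\omega_*$ lies within distance $P/W$ of $P\conv\{\pm\omega_e:e\in E\}$. So there is a vector $c$ on $E\cup\{e_*\}$ with $c_*=1$, $\|c\|_1\le2P$ and $\|\sum c_e\omega_e\|\le P/W$. After subtracting $(\sum c_e)\pi$ we may assume $\sum c_e=0$, now with $\|c\|_1\le4P$.

Let $\theta$ be maximal with $r:=\pi+\theta c\ge0$. Then $r$ is a probability vector that vanishes at some $e_0\in E$. Moreover $r_*=\theta\in[1/(16nP),1]$ and $\|\sum r_e\omega_e\|\le P/W$. By (G1) the vectors $\mathbf 1_e$, for $e\in E\cup\{e_*\}$, are linearly independent. Hence $\pi$ is the only probability vector on these edges with mean weight zero. As $\pi_{e_0}>0$, we get $0\notin\conv\{\omega_e:r_e>0\}$, and therefore $\gamma_n\le P/W$.

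For $0<\tau<1$ let $p^\tau=(1-\tau)r+\tau\pi$, and write $a=\pi_{e_0}$. Applying AM--GM to the factors with $e\ne e_0$ yields
\[
\tau\le\kappa(p^\tau)\le\tau^{a}(1-a)^{-(1-a)}\le(\mathrm e\tau)^{a}.
\]
By continuity there is a $\tau$ with $\kappa(p^\tau)=1/2$, and it satisfies $2^{-4n}/\mathrm e\le\tau\le1/2$. For large $n$, all entries of $p^\tau$ on $E\cup\{e_*\}$ are then at least $2^{-5n}$.

Let $v_e=\lceil2^{5n}\sqrt{p^\tau_e}\,\rceil$ and $p_e=v_e^2/\|v\|^2$. The entries of $p$ and $p^\tau$ agree up to a factor $1+O(2^{-5n/2})$. Since $W\le3^n$, it follows that $|\kappa-\frac12|\le2^{-n}$ and $\|\sum p_e\omega_e\|\le2P/W$. Also $\log(1/p_e)\le5n$ on the support. Now \eqref{eq:solve} with $t=3$, together with the norm bound in (G1), gives (ii).

\emph{Proof of (i).} Put $s=P\|x\|/W$. Convexity gives $f_p(x)\ge1-2s$. If $s\le1/10$, then
\[
f_p(x)-\kappa\ge(1-\kappa)(1-5s)\ge(1-\kappa)\exp(-10s).
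\]
Now let $s\ge1/10$. We may assume $f_p(x)\le1$, so that $\omega_e\cdot x\le5n$ on $E$. Since $\sum\pi_e\,\omega_e\cdot x=0$, this implies $|\omega_e\cdot x|\le20n^2$ on $E$. By \eqref{eq:G2} and \eqref{eq:amgm},
\[
f_p(x)-\kappa\ge\exp(-s-25Pn^2)\ge\exp\big(-(1+250Pn^2)s\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the lower bound in Theorem~\ref{thm:upper}(b)]
Choose $b<b_1<\beta_0$ and apply Lemma~\ref{lem:array} to $b_1$, with $W=b_1^n$. For large $n$ we have $W/Q\ge b^n$.
\end{proof}

\subsection{The construction}

We now prove Proposition~\ref{prp:constr}. The Mahler measure of a monic polynomial is the product of $\max\{1,|\zeta|\}$ over its roots $\zeta$. By Boyd \cite{Boy}, the Mahler measure of $1+T+T^k$ tends to $\beta_0^{1/3}$ as $k\to\infty$. The value $\beta_0^{1/3}=1.38135\ldots$ was found in closed form by Smyth \cite{Smy}.

Fix $k\ge5$ with $k\equiv2\pmod3$ such that this measure $M$ satisfies $M^3>b$. Let $L>k$ be a constant, to be chosen at the end. Let $N$ be large and not divisible by $3$. Below, ``polynomial'' means bounded by a polynomial in $N$ that may depend on $k$ and $L$.

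\paragraph{Step 1: from a determinant to a gain.}
Let $A$ be the $N\times N$ circulant matrix given by $(As)_i=s_i+s_{i+1}+s_{i+k}$, with indices in $[N]$ taken modulo $N$. Its eigenvalues are $1+\zeta+\zeta^k$ with $\zeta^N=1$. Since $3\nmid N$, they have modulus at least $\big||1+\zeta|-1\big|=\Omega(1/N)$. So $\|A^{-1}\|=O(N)$.

Moreover, $\Delta:=|\det A|=\prod_\zeta|\zeta^N-1|$, where $\zeta$ now runs over the roots of $1+T+T^k$. A root on the unit circle has $|1+\zeta|=1$. It is thus a primitive cube root of unity and contributes $\sqrt3$. Hence $\Delta=\Theta(M^N)$.

Let $I$ be the set of $i\in[N]$ such that $i\le k$, or $i>N-k$, or $(i+k)\bmod L\in[k]$. Then $|I|\le kN/L+3k$. Put $B=3\cdot2^L$.

\begin{lem}\label{lem:gain}
There are integers $c_{ij}$, for $i\in[N]$ and $j\in[k]$, with $|c_{ij}|\le B$ and $c_{ij}=0$ for $i\notin I$, such that the system in the variables $s_0,\dots,s_N$ with equations
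\begin{equation}\label{eq:system}
s_i+s_{i+1}+s_{i+k}-\sum_{j=1}^kc_{ij}s_{j-1}\qquad(i\in[N])
\end{equation}
and output $s_k$ has gain $M^N$ with polynomial loss. The first three indices in \eqref{eq:system} are taken in $[N]$ modulo $N$.
\end{lem}

\begin{proof}
Let $\Lambda\supseteq\ZZ^k$ be the projection of the lattice $A^{-1}\ZZ^N$ to the first $k$ coordinates. If $u\in A^{-1}\ZZ^N$ begins with $k$ integers, then $u\in\ZZ^N$, because $u_{i+k}\equiv-u_i-u_{i+1}\pmod1$. So $[\Lambda:\ZZ^k]=\Delta$. The Hermite normal form gives a basis $\lambda^1,\dots,\lambda^k$ of $\Lambda$ and positive integers $d_j$ with $\prod d_j=\Delta$ such that
\[
\lambda^j_i=0\quad(i>j),\qquad\lambda^j_j=1/d_j,\qquad-1/d_i<\lambda^j_i\le0\quad(i<j).
\]

Lift $\lambda^j$ to $u^j\in A^{-1}\ZZ^N$. For $i=k+1,\dots,N$ in turn, change $u^j_i$ by an integer as follows. If $i\bmod L\in[k]$, move it into $[0,1)$. Otherwise make it equal to $-u^j_{i-k}-u^j_{i-k+1}$. Every block of $L$ coordinates now starts with $k$ entries of modulus at most $1$, and each later entry of the block at most doubles the maximum. So $\|u^j\|_\infty\le2^L$. The integers $c_{ij}:=(Au^j)_i$ therefore have the required size, and they vanish for $i\notin I$.

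The equations \eqref{eq:system} have residuals $h$ exactly when
\[
(s_1,\dots,s_N)=\sum_js_{j-1}u^j+g,\qquad g:=A^{-1}h.
\]
The last $N-k$ coordinates of this identity determine $s_{k+1},\dots,s_N$. The first $k$ read
\begin{equation}\label{eq:rec}
s_{i-1}=d_i(s_i-g_i)+\sum_{j>i}\nu_{ij}s_{j-1},\qquad\nu_{ij}:=-d_i\lambda^j_i\in[0,1).
\end{equation}
Given $s_k$ and $g$, they determine $s_{k-1},\dots,s_0$ in this order.

Let $W_i$ be the value of $s_i$ when $s_k=1$ and $g=0$. Then $d_iW_i\le W_{i-1}\le(d_i+k)W_i$. Hence $1=W_k\le\dots\le W_0$ and $\Delta\le W_0\le(k+1)^k\Delta$. All coefficients $d_i,\nu_{ij}$ are nonnegative, so downward induction in \eqref{eq:rec} gives
\[
|s_i-W_is_k|\le W_i\sum_{l=i+1}^k|g_l|\qquad(0\le i\le k).
\]
Since $\|g\|=O(N)\|h\|$, this proves (G1). The case $i=0$, divided by $W_0$, proves (G2).
\end{proof}

\paragraph{Substitutions.}
Steps 2 and 3 use the following observation. Suppose we add new variables together with defining equations. Suppose these determine each new variable as a linear form in the old variables plus an error that depends only on the new residuals, with polynomial coefficients in both parts. Suppose also that each old equation, and the output, is replaced by a form that agrees with it up to such an error. Then the gain is preserved with polynomial loss. For (G2), bound the old residuals by the new ones. For (G1), subtract the errors from the prescribed values, solve the old system, and extend the solution.

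\paragraph{Step 2: short equations.}
Call the equations \eqref{eq:system} with $i\notin I$ \emph{plain}. To shorten the others, introduce variables $t_{j,c}$ standing for $c\,s_{j-1}$, where $j\in[k]$ and $|c|\le B$. They are defined by $t_{j,0}=0$ and by $t_{j,c\pm1}=t_{j,c}\pm s_{j-1}$, moving away from $c=0$.

Each equation with $i\in I$ becomes a signed sum of $k+3$ distinct variables. Using $k$ further variables for partial sums, we split it into $k+1$ equations. Every equation that is not plain is now \emph{short}, meaning a signed sum of at most three distinct variables. The number of short equations is
\[
J=(k+1)|I|+k(2B+1)\le2k^2N/L+O_{k,L}(1).
\]
From now on, the constants in $O(J)$ are absolute.

\paragraph{Step 3: edges.}
Make every variable a vertex. Give $s_i$ the colour $i\bmod3$ for $i\in[N]$, and give all other variables the colour $0$. Since $k\equiv2\pmod3$, each plain equation is an edge.

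A \emph{triple} is a set of three vertices, one of each colour. We use a gadget from \cite[Section~3.2]{FR}. The \emph{link} from a new triple $O'$ to a triple $O$ consists of the three edges that have one vertex in $O$ and two in $O'$. Adding a link preserves freeness. The matrix of its three equations in the variables $O'$ has eigenvalues $2,-1,-1$. So residuals $h$ on the link determine $x|_{O'}$ from $x|_O$, and
\begin{equation}\label{eq:link}
\|x|_{O'}\|\le\|x|_O\|+\|h\|.
\end{equation}

\emph{Zeros.} Add $O(J)$ new triples $O_0,O_1,\dots$. Make $O_0$ an edge and link each $O_j$ to $O_{j-1}$. For the moment, require $x$ to vanish on two vertices of $O_0$. By \eqref{eq:link}, all values on these triples are then zero up to an error as in the observation above. Whenever we ask below for a \emph{zero} of some colour, we take it from a triple $O_j$ with $j\ge2$ even that has not been used before.

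\emph{Copies.} Let $w$ be a variable that occurs $r\ge1$ times in the short equations and the output. Add vertices $w^1,\dots,w^{6r}$, put $w^0=w$, and let the colour increase by $1$ modulo $3$ at each step. For each $i\in[6r]$, add the edge formed by $w^{i-1}$, $w^i$ and a zero. Then $w^i$ equals $(-1)^iw$ up to error. Any six consecutive copies realize all combinations of sign and colour. We reserve six for each occurrence of $w$.

\emph{Short equations and output.} Replace each short equation by an edge. It consists of reserved copies with the required signs and distinct colours, filled up with zeros. Do the same for the output, and call that edge $e_*$. Let $E$ consist of all other edges.

By the observation, the resulting system has gain $M^N$ with polynomial loss. We may now drop the requirement on $O_0$. Indeed, adding three constants with sum zero to the three colour classes changes no $x(e)$. Such a shift achieves the requirement while at most tripling $\|x\|_\infty$.

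The set $E\cup\{e_*\}$ is free, by the following four checks.
\begin{itemize}
\item Two plain edges share at most one vertex, because the differences $1,k-1,k$ are distinct.
\item Every other edge contains at most one of the variables from Step 2.
\item An edge inside the chain $O_0,O_1,\dots$ contains at most one vertex used as a zero.
\item Among the remaining edges, no zero is shared. Edges for different short equations, or the output, are disjoint. Each of them has at most one vertex on each path of copies, and two path edges share at most one vertex.
\end{itemize}

\paragraph{Step 4: uniform marginals.}
Give the plain edge with index $i$ the value $q_e=\frac12$ if $3\mid i$, and give all other edges of $E$ the value $\frac14$. The \emph{load} of a vertex is the sum of $q$ over the edges of $E$ containing it.

The plain edges through $s_i$ have indices among $i,i-1,i-k$, which are distinct modulo $3$. So $s_i$ has load $1$ if all three are present. Otherwise they contribute at most $\frac34$. Only in the latter case can $s_i$ have copies, and these add $\frac14$. Every other vertex lies in at most four edges, none of them plain. Thus all loads are multiples of $\frac14$ in $[0,1]$, and all but $O(J)$ of them equal $1$.

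Add $O(J)$ isolated vertices to make the colour classes equal in size. The total missing load is then the same in each class. Cut it into units of $\frac14$ and group the units into $O(J)$ triples. For each such triple $O$, add new triples $O'$ and $O''$. Link $O'$ to $O$ with values $\frac14$, and link $O''$ to $O'$ with values $\frac12$. This adds $\frac14$ to each load on $O$ and gives load $1$ on $O'\cup O''$. Now every load is $1$, and each class has at most $N/3+C_0J$ vertices for an absolute constant $C_0$. If this number is at most $n$, add disjoint edges with value $1$ until each class has $n$ vertices.

These additions preserve freeness and (G2). They preserve (G1) by \eqref{eq:link}, if we give the isolated vertices the value zero.

\paragraph{Choice of parameters.}
Choose $L$ so large that $\rho:=\frac13+2C_0k^2/L$ satisfies $b^\rho<M$. Given $W\in[1,b^n]$, let $N$ be the least admissible integer with $M^N\ge W$. Then $M^N=\Theta(W)$ and $N=O(n)$. For large $n$,
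\[
N/3+C_0J\le\rho N+O(1)\le\frac{\rho\log b}{\log M}\,n+O(1)\le n.
\]
This proves Proposition~\ref{prp:constr}.\qed

\section{The noncommutative case}\label{sec:nc}

\subsection{Diameter bounds}

We use the following result of Franks and Reichenbach \cite[Lemma~4.19 and Theorem~4.20]{FR}. If $v$ has free support and $p_e=|v_e|^2$, then for every $R>0$,
\begin{equation}\label{eq:free}
\min_{|g|\le R}\|g\cdot v\|^2=\min_{\|x\|\le R}f_p(x).
\end{equation}
We also need a consequence of Jensen's inequality. For a unit tensor $u$, write $g_i^\dagger g_i=\exp(H_i)$ with $H_i$ traceless and Hermitian. Then
\begin{equation}\label{eq:jensen}
\|g\cdot u\|^2\ge\exp\Big(\sum_i\operatorname{tr}\big(\mu(u)_iH_i\big)\Big)\ge\exp\big(-\|\mu(u)\|_F\,|g|\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nc}(a) and (b)]
Part (a) follows from Lemma~\ref{lem:array} and \eqref{eq:free}.

For (b) and $U\in\operatorname{SU}(n)^3$, let $p^U$ be the array of squared moduli of the entries of $U\cdot v$. If $x$ has sum zero on each colour class, then $g=\exp(\diag(x)/2)\,U$ satisfies $|g|=\|x\|$ and $\|g\cdot v\|^2=f_{p^U}(x)$. Subtracting the class means from an arbitrary $x$ leaves $f_{p^U}(x)$ unchanged and does not increase $\|x\|$. The singular value decomposition now gives $\capa(v)=\inf_U\capa(p^U)$. Apply Lemma~\ref{lem:flow} to each $p^U$ and take the infimum over $U$ to get the upper bound. For the lower bound, apply \eqref{eq:jensen} to a tensor attaining the gap.
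\end{proof}

\begin{rem}
Theorems~\ref{thm:main} and~\ref{thm:nc}(a) extend to every order $d\ge3$, with $b^n/\sqrt{d-2}$ in place of $b^n$. Replace each index $(i,j,l)$ by $(i,j,l,\dots,l)$. The new objective is $f_p(x_1,x_2,x_3+\dots+x_d)$. Any two indices in the support still differ in at least two positions, so \eqref{eq:free}, which \cite{FR} proves for every order, applies. This gives a single tensor, where \cite[Corollary~4.24]{FR} uses a tuple.
\end{rem}

\subsection{The gap and the margin}

\begin{proof}[Proof of Theorem~\ref{thm:nc}(c)]
Only the second inequality needs proof. Write $\gamma=\gamma_n$. Take a convex hull of weights attaining the margin, and let $w=\sum r_e\omega_e$ be its point nearest to $0$, where $r$ is a probability vector. Then $\|w\|=\gamma$, and $w(e)=\omega_e\cdot w=\gamma^2$ whenever $r_e>0$. Every marginal entry of $r$ is at most $m:=1/n+\gamma$.

Split each colour class into \emph{groups}, the level sets of $w$. A \emph{cell} is a product $K=C_1\times C_2\times C_3$ of groups whose three values add up to $\gamma^2$. Two distinct cells differ in at least two factors. Put $\rho_K=r(K)/m$. For each group $C$, the numbers $\rho_K$ of the cells with factor $C$ sum to at most $|C|$. Cut each $\rho_K$ into $\lfloor\rho_K\rfloor$ \emph{pieces} of size $1$ and at most one piece of size in $(0,1)$. Denote the size of a piece $\iota$ by $\lambda_\iota$.

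Fix a group $C$. We assign a unit vector $u^C_\iota\in\CC^C$ to each piece of each cell with factor $C$. The pieces of size $1$ get distinct standard basis vectors. Let $h$ be the dimension of the orthogonal complement of these vectors. The remaining sizes sum to at most $h$, so we can add further numbers from $(0,1]$ to make the sum exactly $h$. By Horn's theorem \cite{Hor}, any list of numbers in $[0,1]$ with integer sum $h$ is the diagonal of an orthogonal projection of rank $h$. Equivalently, there are vectors $z$ in the complement with these squared lengths and with $\sum zz^\dagger=I_h$. We normalize them and assign them to the remaining pieces. Pieces of the same cell then have orthogonal vectors, and
\[
\sum_\iota\lambda_\iota\,u^C_\iota(u^C_\iota)^\dagger\preceq I .
\]

Define
\[
v=\sum_{K=C_1\times C_2\times C_3}\ \sum_{\iota\text{ piece of }K}\sqrt{\lambda_\iota}\;u^{C_1}_\iota\otimes u^{C_2}_\iota\otimes u^{C_3}_\iota .
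\]
If any one tensor factor is omitted, the remaining product vectors are orthonormal. Hence $\|v\|^2=\sum\rho_K=1/m$, and each quantum marginal of $v/\|v\|$ is $\preceq mI$. Each component of $\mu(v)$ is therefore traceless with all eigenvalues at most $\gamma$. Such a matrix has Frobenius norm at most $n\gamma$, so $\|\mu(v)\|_F\le\sqrt3\,n\gamma$.

Finally, $v$ is supported on edges with $w(e)=\gamma^2$. Thus $\exp(-t\diag w)\cdot v\to0$ as $t\to\infty$, and $\capa(v)=0$.
\end{proof}

\subsection{Distance to a certificate}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Let $Q$ be as in Lemma~\ref{lem:array}, and choose $C$ with $n^C\ge100Q^2$ for large $n$. Then $W:=1/(10Q\delta)$ lies in $[1,b^n]$. Let $v$ be the tensor given by the lemma, rescaled to unit norm. By \eqref{eq:free} it has capacity $\kappa\ge1/3$.

Suppose $|g|\le n^{-C}/\delta\le W/(10Q)$. By (i) and \eqref{eq:free} we have $\|g\cdot v\|^2\ge0.9$. By (ii) there is $h\in G$ with $|h|\le QW$ and $\|h\cdot v\|^2\le0.6$. The triangle inequality for the invariant metric on positive definite matrices gives $|hg^{-1}|\le|h|+|g|\le2QW$. Apply \eqref{eq:jensen} to $u=g\cdot v/\|g\cdot v\|$ and the group element $hg^{-1}$:
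\[
\|\mu(g\cdot v)\|_F\ge\frac{\log(3/2)}{2QW}>\delta .
\]

For the last assertion, choose $b<b_1<\beta_0$. Theorems~\ref{thm:upper}(b) and~\ref{thm:nc}(c) give $\gamma_n^G\le b_1^{-n}$ for large $n$. Apply the first assertion to $b_1$, with $\delta=b_1^{-n}$.
\end{proof}

\appendix
\section{A numerical inequality}

\begin{lem}\label{lem:num}
Let $\eta(u)=-u\log u$, $\alpha=\frac13\log\beta_1=0.34104\ldots$ and $\sigma=0.105$. For $k\ge1$ and positive integers $d_1,\dots,d_k$, the numbers $u_i=1/d_i$ satisfy
\[
F:=\sum_i\eta(u_i)+2\log\Big(1-\prod_iu_i\Big)\le k\alpha+\sigma(k-3).
\]
\end{lem}

\begin{proof}
Replacing $d_i\le2$ by $3$ increases both terms of $F$, so assume all $d_i\ge3$. We use $\log(1-y)\le-y$ and $\eta(u)-cu\le\exp(-1-c)$.

For $k=1$ we get $F\le\exp(-3)<0.05<\alpha-2\sigma$.

For $k=2$, the function $\eta(u_1)+\eta(u_2)-2u_1u_2$ is symmetric and concave on $(0,\frac13]^2$. Put $u=(u_1+u_2)/2$ and use $u^2\ge u/2-1/16$. Then
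\[
F\le2(\eta(u)-u^2)\le2\exp(-3/2)+\tfrac18<0.572<2\alpha-\sigma .
\]

For $k\ge4$ we get $F\le k\,\eta(\frac13)\le k\alpha+0.0252\,k\le k\alpha+\sigma(k-3)$.

Let $k=3$ and $m=\sum(d_i-3)$. For $m=0$ equality holds, since $3\alpha=\log3+2\log\frac{26}{27}$. For $m\ge1$ it suffices to show that $\log3-F$ exceeds $0.0755>-2\log\frac{26}{27}$. For $d=4,5,6$ and $d\ge7$, the difference $\eta(\frac13)-\eta(\frac1d)$ exceeds $0.0196$, $0.044$, $0.067$ and $0.088$, respectively. Hence
\[
\log3-F\ge0.0196\min\{m,4\}-2\log\Big(1-\frac1{d_1d_2d_3}\Big).
\]
For $m=1,2,3$, the product $d_1d_2d_3$ is at most $36,48,64$, and the right side exceeds $0.0759$, $0.081$, $0.090$. For $m\ge4$ it exceeds $0.078$.
\end{proof}

\end{document}
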